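\documentclass[leqno]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\QQ}{\mathbf{Q}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{An elementary proof of the First Fundamental Theorem
for covariants of classical groups.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract.} Shmel'kin found a minimal system of generators for the
invariants of several vectors and covectors under a maximal unipotent
subgroup of $GL(V)$, $O(V)$ or $Sp(V)$. We give a short proof of his
theorem that treats the three groups together. One identity, a vanishing
sum of non-negative terms, reduces the theorem to the case of $GL(V)$
acting on vectors alone, and that case is settled by expanding a
determinant. The proof needs neither Howe duality nor the classical
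First Fundamental Theorem.

\vspace{0.5cm}

\section{Main theorem.}\label{main}

The ground field $\kk$ is algebraically closed of characteristic zero.
Fix a vector space $V$ with a basis $e_1,\dots,e_n$, and put $r=[n/2]$
and $i'=n+1-i$. Let $G$ be $GL(V)$, $O(V)$ or $Sp(V)$. In the last two
cases $G$ preserves a symmetric, respectively antisymmetric, form $Q$
with $Q(e_{i'},e_i)=\pm1$ and $Q(e_j,e_i)=0$ for $j\ne i'$. The upper
unitriangular matrices in $G$ form a maximal unipotent subgroup $U(G)$.

The group $G$ acts on the space $W=lV\oplus mV^*$ of $l$ vectors
$v_1,\dots,v_l$ and $m$ covectors. For $O(V)$ and $Sp(V)$ the form
identifies $V^*$ with $V$, so there we take $m=0$. The elements of
$\kk[W]^{U(G)}$ are called the {\it covariants} of $G$.

Write the coordinates of the vectors as the columns of an $n\times l$
matrix $\overline V$, and those of the covectors as the rows of an
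$m\times n$ matrix $\overline{V^*}$. A {\it lower} minor of order $k$
is one taken in the last $k$ rows, and a {\it left} minor is one taken
in the first $k$ columns. Define a set $\M$ of polynomials as follows.

\vspace{0.2cm}

A) For $G=GL(V)$: the entries of $\overline{V^*}\,\overline V$, all
lower minors of $\overline V$, and all left minors of $\overline{V^*}$.

B) For $G=O(V)$, $n=2r+1$: the $Q(v_a,v_b)$ with $a\le b$, and all
lower minors of $\overline V$.

C) For $G=Sp(V)$: the $Q(v_a,v_b)$ with $a<b$, and the lower minors of
$\overline V$ of order at most $r$.

D) For $G=O(V)$, $n=2r$: the $Q(v_a,v_b)$ with $a\le b$, all lower
minors of $\overline V$, and the minors of order $r$ in the rows
$r,r+2,r+3,\dots,n$.

\begin{theorem}\label{generators}
{\rm (Shmel'kin \cite[Theorem~1]{sh})}
The set $\M$ generates $\kk[W]^{U(G)}$. In particular, the
$G$-invariants and the multilinear antisymmetric $U(G)$-invariants
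together generate this algebra. If $G\ne GL_1,O_1,O_2$, then the system
of homogeneous generators $\M$ is minimal.
\end{theorem}

The three exceptions are not mentioned in \cite{sh}, but they are
necessary. For these groups $U(G)$ is trivial and the linear elements
of $\M$ are all the coordinates on $W$. So the linear elements form a
minimal system, and any others are redundant.

The degrees and weights tabulated in \cite{sh} can be read from the
definition of $\M$. Indeed, ${\rm diag}(t_1,\dots,t_n)\in G$ multiplies
a minor of $\overline V$ by the product of the $t_i^{-1}$ over its
rows, multiplies a minor of $\overline{V^*}$ by the product of the
$t_i$ over its columns, and fixes the other generators.

The proof in \cite{sh} starts from Howe duality \cite{ho}, which in
turn rests on the classical First Fundamental Theorem \cite{we}. It
then computes least degrees and a momentum polytope case by case. For
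$O(V)$ it also needs an induction based on the local structure theorem
of Brion, Luna and Vust. Another route to the generators is through the
decomposition of harmonic polynomials into irreducible modules, due to
Kashiwara and Vergne \cite{kv}. See \cite[\S7]{bmm} for a later
derivation of some of their formulae, and \cite[\S10.2]{gw} for the
version with tensors.

We also pass to harmonic polynomials, by the standard use of Fischer's
scalar product \cite{fi}. The statement of our Lemma~\ref{split} can be
extracted from the decompositions just cited. Our contribution is its
direct proof by formula (\ref{squares}), which we have not met in the
literature. With it, no irreducible modules or multiplicities have to
be considered at all. Lemma~\ref{minors} is classical, and formula
(\ref{capelli}) in its proof is Capelli's identity \cite{ca,we} applied
to a highest vector; we derive it in full. No result of the cited works
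is used below.

\section{Proof of Theorem 1.}\label{pf}

We begin with a notation common to the three groups. Put $\eps=0,1,-1$
for $G=GL(V),O(V),Sp(V)$, respectively. Let $x_i^a$ be the $i$-th
coordinate of $v_a$. If $\eps=0$, let $y_i^b$ be the $i$-th coordinate
of the $b$-th covector. If $\eps\ne0$, use the covectors
$Q(v_b,\cdot\,)$ instead. Thus, with $s_i=Q(e_{i'},e_i)$,
$$y_i^b=s_ix_{i'}^b,\qquad
\frac{\partial}{\partial y_i^b}=s_i\frac{\partial}{\partial x_{i'}^b},
\qquad s_is_{i'}=\eps .$$
In all cases set
$$c_{ab}=\sum_j x_j^ay_j^b,\qquad
\Delta_{ab}=\sum_j\frac{\partial^2}{\partial x_j^a\,\partial y_j^b},$$
$$X_{ij}=\sum_a x_i^a\frac{\partial}{\partial x_j^a},\qquad
Y_{ij}=\sum_b y_i^b\frac{\partial}{\partial y_j^b},\qquad
F_{ij}=X_{ij}-Y_{ji}.$$
The $c_{ab}$ are the entries of $\overline{V^*}\,\overline V$, or the
functions $Q(v_b,v_a)$. For $\eps\neq0$ we have
$Y_{ij}=s_is_jX_{i'j'}$. A polynomial killed by all $\Delta_{ab}$ is
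called {\it harmonic}.

The derivation $F_{ij}$ is the vector field on $W$ of the matrix unit
$E_{ji}$ if $\eps=0$. If $\eps\ne0$, it is the vector field of
$E_{ji}-E_{ji}^\dagger$, where $E_{ji}^\dagger=s_is_jE_{i'j'}$ is the
adjoint with respect to $Q$. These matrices span the Lie algebra of
$G$, and those with $i>j$ span the Lie algebra of the connected group
$U(G)$. Hence $f$ is $U(G)$-invariant if and only if
\begin{equation}\label{inv}
X_{ij}f=Y_{ji}f\quad\mbox{for all } i>j .
\end{equation}

These linear equations have rational coefficients, so from now on we
work with polynomials over $\QQ$. Let $S$ be the graded algebra of
solutions of (\ref{inv}), so that $\kk[W]^{U(G)}=\kk\otimes S$. Let $A$
be the $\QQ$-algebra generated by $\M$. We must show that $A=S$.

We say that $f$ has {\it weight} $\lambda=(\lambda_1,\dots,\lambda_n)$
if $F_{ii}f=\lambda_if$ for all $i$. Every monomial has a weight, and
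$[F_{kk},F_{ij}]$ is a multiple of $F_{ij}$. So $S$ contains the weight
components of each of its elements.

In case D) let $\theta$ interchange the rows $r$ and $r+1$ of
$\overline V$. It interchanges these two subscripts in both the $x$'s
and the $y$'s. Hence it commutes with the $\Delta_{ab}$ and permutes
the $F_{ij}$ with $i>j$ other than $F_{r+1,r}$, which is zero. So
$\theta S=S$. Also $\theta$ exchanges the two families of minors of
order $r$ in $\M$ and fixes the other elements of $\M$ up to sign. So
$\theta A=A$.

The $c_{ab}$ are $G$-invariant, and lower and left minors are invariant
under all upper unitriangular matrices. Using $\theta$ for the extra
minors in case D), we get $A\subseteq S$.

Define a positive definite scalar product on polynomials by declaring
distinct monomials orthogonal and setting
$\|z_1^{k_1}z_2^{k_2}\cdots\|^2=k_1!\,k_2!\cdots$, where
$z_1,z_2,\dots$ are the coordinates on $W$. Multiplication by a
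coordinate is adjoint to differentiation with respect to it. Therefore
$$X_{ij}^*=X_{ji},\qquad Y_{ij}^*=Y_{ji},\qquad F_{ij}^*=F_{ji},\qquad
c_{ab}^*=\Delta_{ab}.$$
Multiplication by the $G$-invariant $c_{ab}$ commutes with every
$F_{ij}$. Taking adjoints, so does $\Delta_{ab}$. Thus $\Delta_{ab}$
preserves $S$ and preserves weights.

The next two lemmas are proved in Section~\ref{lemmas}. The first says
that for a harmonic $f$ both sides of (\ref{inv}) vanish.

\begin{lemma}\label{split}
Let $f\in S$ be harmonic. If $G=O(V)$, assume also that $f$ has a
weight $\lambda$ with $\lambda_i\ge0$ whenever $i>i'$. Then
$X_{ij}f=Y_{ji}f=0$ for all $i>j$. If $G=Sp(V)$, then moreover $f$
involves only the last $r$ rows of $\overline V$.
\end{lemma}

\begin{lemma}\label{minors}
Let $f$ be a polynomial in the entries of the rows $h,\dots,n$ of
$\overline V$ such that $X_{ij}f=0$ for all $i>j$. Then $f$ is a
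polynomial in the lower minors of order at most $n-h+1$.
\end{lemma}

{\it Generation.} Assume that $A$ and $S$ agree in degrees less than
$d$, and let $f\in S_d$ be orthogonal to $A_d$. We have to show that
$f=0$. Since $\Delta_{ab}f\in S_{d-2}=A_{d-2}$,
$$\|\Delta_{ab}f\|^2=(f,\;c_{ab}\,\Delta_{ab}f)=0 .$$
So $f$ is harmonic, and it suffices to prove that every harmonic
$f\in S$ lies in $A$.

For $Sp(V)$ this is immediate from the two lemmas.

For $GL(V)$, Lemma~\ref{split} places $f$ in $K\otimes K'$, where
$K\subseteq\QQ[x]$ is the common kernel of the $X_{ij}$ and
$K'\subseteq\QQ[y]$ is that of the $Y_{ji}$, $i>j$. By
Lemma~\ref{minors}, the lower minors generate $K$. By the same lemma
for the $y$'s, with the order of the subscripts reversed, the left
minors generate $K'$.

For $O(V)$ we may assume that $f\ne0$ has a weight $\lambda$, and it
remains to arrange the sign condition of Lemma~\ref{split}. This is the
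usual dominance of highest weights. We have $\lambda_{i'}=-\lambda_i$.
For $i>j$ and $j\ne i'$ we have $[F_{ij},F_{ji}]=F_{ii}-F_{jj}$, whence
$(\lambda_i-\lambda_j)\|f\|^2=\|F_{ji}f\|^2\ge0$. So if there is a $j$
with $i'<j<i$, then $\lambda_i\ge\lambda_j\ge-\lambda_i$, and
$\lambda_i\geq0$. The only $i>i'$ not covered is $i=r+1$ in case D).
If $\lambda_{r+1}<0$ there, replace $f$ by $\theta f$, which changes
the sign of $\lambda_{r+1}$. The two lemmas now give $f\in A$. Hence
$A=S$ in all cases.

\vspace{0.2cm}

{\it Minimality.} Let $G\ne GL_1,O_1,O_2$. We show that no $g\in\M$ is
a linear combination of products of other elements of $\M$. It is
enough to do so over $\QQ$.

Let $g$ be a minor. Then $g$ is harmonic. For $GL(V)$ and $Sp(V)$ this
holds because each term of $\Delta_{ab}$ differentiates with respect to
a variable absent from $g$. For $O(V)$ we need only consider distinct
columns $a,b$ of $g$. Then $\Delta_{ab}g$ does not involve $v_a,v_b$,
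yet changes sign when they are interchanged, since
$\Delta_{ab}=\Delta_{ba}$; so it is zero. It follows that $g$ is
orthogonal to all multiples of the $c_{ab}$. Next, every minor in $\M$
is homogeneous of degree one in the variables $x_n^a$ (taken together
with the $y_1^b$ if $G=GL(V)$). So $g$ shares no monomial with a
product of two or more minors. Nor does it share one with a different
minor. Thus $g$ is orthogonal to all products of other elements of
$\M$.

Let $g=c_{ab}$. The monomial $x_1^ay_1^b$ occurs in $g$, and in no
other element of $\M$ of this kind. It does not occur in a product of
minors from $\M$ either. Indeed, only minors of order $n$ involve the
first row of $\overline V$. For reasons of degree we would have
$G=GL_2$, and the product would be a single minor of $\overline V$,
which contains no $y$. This proves Theorem~\ref{generators}, given the
lemmas.~$\Box$

\section{Proof of Lemmas \ref{split} and \ref{minors}.}\label{lemmas}

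{\it Proof of Lemma \ref{split}.}

Fix an index $i$; if $\eps\ne0$, take $i>i'$. The Leibniz rule gives
\begin{equation}\label{leibniz}
\sum_j Y_{ij}X_{ij}=\sum_{a,b}x_i^ay_i^b\,\Delta_{ab}+\eps Y_{ii}.
\end{equation}
Indeed, a first order term arises only when $\partial/\partial y_j^b$
acts on $x_i^a$. This requires $\eps\ne0$, $j=i'$ and $b=a$, and it
yields $s_{i'}\sum_a y_i^a\,\partial/\partial x_{i'}^a=\eps Y_{ii}$.

Apply (\ref{leibniz}) to $f$ and take the scalar product with $f$. The
terms with $\Delta_{ab}$ vanish. For $j<i$, by (\ref{inv}),
$$(Y_{ij}X_{ij}f,f)=(X_{ij}f,Y_{ji}f)=\|X_{ij}f\|^2 .$$
For $j>i$ the operators $X_{ij}$ and $Y_{ij}$ involve disjoint sets of
variables (if $\eps\ne0$, because $j'<i'<i<j$). So they commute, and by
(\ref{inv}) again,
$$(Y_{ij}X_{ij}f,f)=(Y_{ij}f,X_{ji}f)=\|X_{ji}f\|^2 .$$
We arrive at
\begin{equation}\label{squares}
\sum_{j<i}\|X_{ij}f\|^2+\sum_{j>i}\|X_{ji}f\|^2
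+\bigl(Y_{ii}(X_{ii}-\eps)f,\,f\bigr)=0 .
\end{equation}

Write $f$ as a sum of non-zero multiples of distinct monomials. Such a
term $t$ satisfies $X_{ii}t=pt$ and $Y_{ii}t=qt$ with integers
$p,q\ge0$, and it contributes $q(p-\eps)\|t\|^2$ to the last summand of
(\ref{squares}). This number is non-negative. For $\eps\le0$ that is
clear. For $\eps=1$ we have $p-q=\lambda_i\ge0$, so $q=0$ or $p\ge1$.
Hence all these contributions, and all the squares in (\ref{squares}),
are zero.

In particular $X_{ij}f=0$ for $j<i$. If $\eps\ne0$, the pairs
$j<i\le i'$ remain. For them $j'>j$ and $j'>i'$, so the case already
treated gives $X_{ij}f=Y_{ji}f=\pm X_{j'i'}f=0$. Thus both sides of
(\ref{inv}) always vanish.

Finally, if $\eps=-1$, then $q(p+1)=0$ forces $q=0$ for every term.
Since $Y_{ii}=X_{i'i'}$, the row $i'$ does not occur in $f$, for any
$i'\le r$.~$\Box$

\vspace{0.3cm}

{\it Proof of Lemma \ref{minors}.}

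We use induction on $\deg f$, constants being trivial. The hypothesis
passes to the components of $f$ that are homogeneous in each row. So
let $f$ have degree $d_i$ in the row $i$. Increasing $h$ if necessary,
we may assume that $d_h>0$. For $h\le i\le n$ and column indices
$a_h,\dots,a_i$ put
$$D(a_h,\dots,a_i)
=\det\Bigl(\frac{\partial}{\partial x_p^{a_q}}\Bigr)_{h\le p,q\le i}
=\sum_{p=h}^i\frac{\partial}{\partial x_p^{a_i}}\,C_p ,$$
where the $C_p$ are the cofactors of the last column. They do not
depend on $a_i$, and $C_i=D(a_h,\dots,a_{i-1})$, which is $1$ for
$i=h$.

For $h\le p<i$, the commutator with $X_{ip}$ is a derivation that sends
$\partial/\partial x_i^a$ to $-\partial/\partial x_p^a$ and kills the
other partial derivatives. In $C_p$ it replaces the row $i$ by minus
the missing row $p$. Moving this row to its place, we get
$$[X_{ip},C_p]=(-1)^{i-p}\cdot(-1)\cdot(-1)^{i-1-p}\,C_i=C_i .$$
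Hence $X_{ip}C_pf=C_if$ for $p<i$, while $X_{ii}C_if=d_iC_if$.
Therefore
$$\sum_{a_i}x_i^{a_i}D(a_h,\dots,a_i)f=\sum_{p=h}^iX_{ip}C_pf
=(d_i+i-h)\,D(a_h,\dots,a_{i-1})f .$$
Use this for $i=n,n-1,\dots,h$ to evaluate
$\sum x_h^{a_h}\cdots x_n^{a_n}D(a_h,\dots,a_n)f$, the sum being over
all $a_h,\dots,a_n$. As $D$ is antisymmetric in its arguments, the
result is
\begin{equation}\label{capelli}
\sum_{a_h<\dots<a_n}\det(x_p^{a_q})_{h\le p,q\le n}\;
D(a_h,\dots,a_n)f=\prod_{i=h}^n(d_i+i-h)\cdot f .
\end{equation}

The product on the right is positive, and the determinants on the left
are lower minors of order $n-h+1$. Each $D(a_h,\dots,a_n)f$ has smaller
degree than $f$ and involves only the rows $h,\dots,n$. It is killed by
every $X_{ij}$ with $i>j$. For $j<h$ this is because it does not
involve the row $j$. For $j\ge h$ it is because
$[X_{ij},D(a_h,\dots,a_n)]$ is, up to sign, a determinant with two
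equal rows. So the induction hypothesis applies to these polynomials,
and (\ref{capelli}) expresses $f$ in the required form.~$\Box$

\begin{thebibliography}{BMM}

\bibitem[BMM]{bmm} N.~Bergeron, J.~Millson, C.~Moeglin, {\it Hodge type
theorems for arithmetic manifolds associated to orthogonal groups},
arXiv:1110.3049.

\bibitem[Ca]{ca} A.~Capelli, {\it Ueber die Zur\"uckf\"uhrung der
Cayley'schen Operation $\Omega$ auf gew\"ohnliche Polar-Operationen},
Math. Ann. {\bf 29} (1887), 331--338.

\bibitem[Fi]{fi} E.~Fischer, {\it \"Uber die Differentiationsprozesse
der Algebra}, J. Reine Angew. Math. {\bf 148} (1918), 1--78.

\bibitem[GW]{gw} R.~Goodman, N.~R.~Wallach, {\it Symmetry,
Representations, and Invariants}, Graduate Texts in Mathematics 255,
Springer, 2009.

\bibitem[Ho]{ho} R.~Howe, {\it Remarks on classical invariant theory},
Trans. Amer. Math. Soc. {\bf 313} (1989), 539--570.

\bibitem[KV]{kv} M.~Kashiwara, M.~Vergne, {\it On the Segal--Shale--Weil
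representations and harmonic polynomials}, Invent. Math. {\bf 44}
(1978), 1--47.

\bibitem[Sh]{sh} D.~A.~Shmel'kin, {\it First Fundamental Theorem of
Invariant Theory for covariants of classical groups},
arXiv:math/0006110.

\bibitem[We]{we} H.~Weyl, {\it The Classical Groups: Their Invariants
and Representations}, Princeton University Press, 1946.

\end{thebibliography}

\end{document}
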